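# On a problem of Goldberg, Shangguan and Tamo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_q(N,\tau,L)$ be the largest size of a code in $[q]^N$ with at most $L$ words in every Hamming ball of radius $\tau$. When $k=N-(L+1)\tau/L$ is a positive integer, this size lies between $(1-o(1))q^k$ and the generalised Singleton bound $Lq^k$. Goldberg, Shangguan and Tamo raised the problem of closing this gap.

We determine $\lim_{q\to\infty}q^{-k}A_q(N,\tau,L)$ for $L=2$ at every rate, and for every $L$ at rates $k/N\le 1/L^2$. For average-radius list decoding we determine the limit for every $L$ and every rate: it is $2\binom Nk/\big(2\binom Nk-L+1\big)$. Our method also shows that the largest $t$-perfect hash family of length $k(t-1)$ has size $(t-1+o(1))q^k$.

## 1 Introduction

A code $C\subseteq[q]^N$ is *$(\tau,L)$-list-decodable* if every Hamming ball of radius $\tau$ contains at most $L$ of its words. It is *average-radius $(\tau,L)$-list-decodable* if any $L+1$ of its words have average distance more than $\tau$ from every $z\in[q]^N$. Write $A_q(N,\tau,L)$ and $\bar A_q(N,\tau,L)$, respectively, for the largest sizes of such codes. Throughout, $q\to\infty$ and all other parameters are fixed.

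Shangguan and Tamo [18] proved the generalised Singleton bound $A_q(N,\tau,L)\le Lq^{N-\lfloor (L+1)\tau/L\rfloor}$. We consider the case where no rounding occurs, that is,
$$\tau=La,\qquad N=k+(L+1)a,\qquad\text{for integers } k,a\ge1 \text{ and } L\ge2. \tag{1}$$
Brakensiek, Gopi and Makam [6] showed that generic Reed–Solomon codes of dimension $k$ are then average-radius $(\tau,L)$-list-decodable. Hence
$$(1-o(1))q^k\le \bar A_q(N,\tau,L)\le A_q(N,\tau,L)\le Lq^k .$$
Goldberg, Shangguan and Tamo [13, Section 1.1] posed the question of narrowing or closing the gap between these bounds. For fixed parameters, closing it means the following.

**Problem 1.1.** For parameters as in (1), determine $\lim_{q\to\infty}q^{-k}A_q(N,\tau,L)$.

For $\tau\ge L^2$ and large $q$, they replaced the factor $L$ by $\frac{2(N-k+1)}{2(N-k+1)-L+1}$. This is $1+\Theta(1/N)$ when $L$ and the rate $k/N$ are fixed. We know of no better upper bound, and of no general lower bound with a constant larger than $1$.

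We first solve the average-radius version of the problem in full. Define
$$c(n,k,L):=\frac{2\binom nk}{2\binom nk-L+1}.$$

**Theorem 1.2.** *For all parameters as in (1), $\lim_{q\to\infty}q^{-k}\bar A_q(N,\tau,L)=c(N,k,L)$.*

Since $c(N,k,L)>1$, Reed–Solomon codes miss the optimal size by a constant factor for all these parameters. Next, we solve Problem 1.1 at rates up to $1/L^2$. At any fixed higher rate, we reduce the gap to one that is exponentially small in $N$.

**Theorem 1.3.** *Let the parameters be as in (1).*

1. *If $N\ge kL^2$, then $\lim_{q\to\infty}q^{-k}A_q(N,\tau,L)=c(N,k,L)$.*
2. *If $a\ge L-1$, then $c(N,k,L)-o(1)\le q^{-k}A_q(N,\tau,L)\le c(k+a,k,L)+o(1)$.*

For lists of size two we solve Problem 1.1 at every rate. Let $W(N,k,a)$ be the largest number of $k$-subsets of $[N]$ any two of which have a union of size more than $k+a$. This is the largest size of a binary code of length $N$, constant weight $k$ and minimum distance at least $2a+2$.

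**Theorem 1.4.** *Let $k,a\ge1$ and $N=k+3a$. Then*
$$\lim_{q\to\infty}q^{-k}A_q(N,2a,2)=\frac{2\binom Nk}{2\binom Nk-W(N,k,a)}.$$

Here $W(N,k,a)=1$ exactly when $N\ge4k$. So the condition in Theorem 1.3(1) is sharp for $L=2$.

Our lower bounds also apply to hashing. A code is a *$t$-perfect hash family of index $\lambda$* if any $t$ of its words have pairwise distinct symbols in at least $\lambda$ coordinates. Let $H_q(N,t,\lambda)$ be the largest size of such a code in $[q]^N$. In the classical case $\lambda=1$ it is known [2, 5] that
$$(1-o(1))q^k\le H_q(k(t-1),t,1)\le (t-1)q^k.$$
The upper bound is asymptotically tight for $k=1$, by work of Blackburn [4] and of Shangguan and Ge [17]. We show that it is tight for every $k$. Let $M(N,k,s)$ be the largest size of a family of $k$-subsets of $[N]$ with no $s$ pairwise disjoint members.

**Theorem 1.5.** *Let $t\ge3$, $k\ge1$, $N\ge k(t-1)$ and $\lambda=N-k(t-1)+1$. Then*
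$$\lim_{q\to\infty}q^{-k}H_q(N,t,\lambda)=\frac{\binom Nk}{\binom Nk-M(N,k,t-1)}.$$
*In particular, $H_q(k(t-1),t,1)=(t-1+o(1))q^k$.*

The same constant follows for separating hash families of every type and for parent-identifying codes (Corollary 6.2). For frameproof codes, which form one such type, it is due to Liu, Ma and Shangguan [15].

**Method.** We adapt the approach of Letzter and Sgueglia [14] to the Brown–Erdős–Sós problem (see [7] for later work on that problem). They clean a hypergraph at negligible cost, and then show by double counting that overlapping edges force so many uncovered sets that overlaps gain nothing. Their density argument, which builds on [12], turns the ratio of edges to supporting sets in one finite example into an asymptotic lower bound.

For codes, we show that uncovered sets cancel any additional gain from words agreeing in more than $k$ coordinates. Agreements in exactly $k$ coordinates do give a gain, which we realise by packing copies of a small code so that they share their uncovered sets. Such sharing goes back to Frankl and Füredi [9] and Glock [10], and was combined with local sparsity in [12] and by Liu, Shangguan and Zhang [16]. Our packing refines that of [16] by requiring each shared set to play the same role in every copy containing it.

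**Organisation.** Section 2 contains the packing result (Proposition 2.5) and some lemmas. Theorems 1.2–1.5 are proved in Sections 3–6, and Section 7 describes what remains open.

**Notation.** We identify a word $x$ with its set of *points* $\{(i,x_i):i\in[N]\}$, so $|x\cap y|$ counts the coordinates where $x$ and $y$ agree. The union of a set $S$ of words is $V(S)$. The set of coordinates of a set $X$ of points is $I(X)$.

A *$j$-pattern* is a set of $j$ points in distinct coordinates. Given a code $C$, the *degree* $d(P)$ of a pattern $P$ is the number of words containing it, and $P$ is *covered* if $d(P)\ge1$. The set of covered $k$-patterns is $\partial_kC$.

For a non-empty set $S$ of words, let $\kappa_i(S)+1$ be the largest number of words of $S$ with the same $i$th symbol, and let $\rho_i(S):=\min\{\kappa_i(S),1\}$. Put $\kappa:=\sum_i\kappa_i$, $\rho:=\sum_i\rho_i$ and $R(S):=\{i:\rho_i(S)=1\}$. Then
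$$\max_z\sum_{x\in S}|x\cap z|=N+\kappa(S). \tag{2}$$
So under (1), a code is average-radius $(\tau,L)$-list-decodable if and only if $\kappa(S)<kL$ for every set $S$ of $L+1$ words.

## 2 Preliminaries

In this section $N>k\ge1$, and $\mu$ stands for either $\kappa$ or $\rho$. Let $S_1,S_2$ be disjoint non-empty sets of words. If they share no point in coordinate $i$, then $\mu_i(S_1\cup S_2)=\max\{\mu_i(S_1),\mu_i(S_2)\}$. In all cases $\mu_i(S_1\cup S_2)\le\mu_i(S_1)+\mu_i(S_2)+1$. Summing over $i$ gives
$$\mu(S_1\cup S_2)\le\mu(S_1)+\mu(S_2)+\big|I\big(V(S_1)\cap V(S_2)\big)\big|. \tag{3}$$

### 2.1 Lower bounds

We use the following matching theorem of Delcourt and Postle, stated here without conflicts of size two. A similar theorem was proved independently in [11].

**Theorem 2.1** ([8, Corollary 1.17]). *For all integers $r\ge2$, $t\ge3$ and every $\beta>0$, there is $\alpha>0$ such that the following holds for large $D$. Let $\mathcal H$ be a multi-hypergraph with edges of size at most $r$, degrees at most $D$ and codegrees at most $D^{1-\beta}$. Suppose that some matchings of $\mathcal H$, with sizes between $3$ and $t$, are declared conflicts, and that for all $2\le\ell<j\le t$:*

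- *each edge lies in at most $\alpha D^{j-1}\log D$ conflicts of size $j$;*
- *any $\ell$ edges lie together in at most $D^{j-\ell-\beta}$ conflicts of size $j$.*

*Then $\mathcal H$ has a matching of size at least $(1-D^{-\alpha})|\mathcal H|/D$ containing no conflict.*

The *density* of a finite non-empty code $F$, over any alphabet, is
$$\pi(F):=\binom Nk\frac{|F|}{|\partial_kF|}.$$

The codes that we pack all have the following form, which for $k=1$ appears in [4, 17]. Let $\mathcal A$ be a non-empty family of $k$-subsets of $[N]$, and let $K\ge2$. For $u\in[K]^{\mathcal A}$, let $x^u$ be the word whose $i$th symbol is the tuple $(u_A:A\in\mathcal A,\ i\notin A)$. Thus
$$x^u_i=x^v_i\iff i\in A\text{ for every }A\text{ with }u_A\ne v_A. \tag{4}$$
These words are distinct because $N>k$. Let $F(\mathcal A,K)$ be the code they form. We say that $A\in\mathcal A$ *varies* on a set $S$ of these words if $u_A\neq v_A$ for some $x^u,x^v\in S$.

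**Lemma 2.2.** *Let $F=F(\mathcal A,K)$ and let $S\subseteq F$ be non-empty.*

- (P1) $\pi(F)=\binom Nk\big/\big(\binom Nk-(1-1/K)|\mathcal A|\big)$.
- (P2) *If $K=2$, then $\kappa(S)\le k(|S|-1)$.*
- (P3) *If $A$ varies on $S$, there is $\mathcal D\subseteq\mathcal A$ with $A\in\mathcal D$, $|\mathcal D|\le|S|-1$ and $R(S)\subseteq\bigcup\mathcal D$.*

*Proof.* The restriction of $x^u$ to a $k$-set $I$ determines, and is determined by, the tuple $(u_A:A\ne I)$. So $I$ carries $|F|/K$ covered patterns if $I\in\mathcal A$, and $|F|$ otherwise. This gives (P1).

For (P2), suppose $|S|\ge2$ and take $A$ varying on $S$. Split $S$ into two parts according to $u_A$. By (4), the parts share points only in coordinates of $A$. Now apply (3) and induction.

For (P3), start with $\mathcal D=\{A\}$ and partition $S$ according to $(u_{A'}:A'\in\mathcal D)$. While some part has two words, add to $\mathcal D$ a member of $\mathcal A$ varying on that part. The number of parts always exceeds $|\mathcal D|$, so we finish with $|\mathcal D|\le|S|-1$. Any two words of $S$ now differ on some member of $\mathcal D$, and (4) gives $R(S)\subseteq\bigcup\mathcal D$. ∎

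### 2.2 Density argument

Call a non-empty set $S$ of words *critical* (for $\mu$) if $\mu(S)\ge k(|S|-1)$. Given an uncovered $k$-pattern $B\subseteq V(F)$, the *double of $F$ along $B$* is obtained from two point-disjoint copies of $F$ by identifying the two copies of each point of $B$.

**Definition 2.3.** Let $t\ge3$. A finite non-empty code $F$ is a *$(\mu,t)$-seed* if the following hold.

- (S1) Every non-empty $S\subseteq F$ with $|S|\le t$ satisfies $\mu(S)\le k(|S|-1)$.
- (S2) In the double of $F$ along any uncovered $k$-pattern, no critical set of at most $t$ words contains words of both copies.

**Remark 2.4.** Suppose that (S1) holds and that $S_1\cup S_2$ violates (S2) for the pattern $B$, where $S_1$ and $S_2$ lie in the two copies. By (3),
$$k(|S_1|+|S_2|-1)\le\mu(S_1\cup S_2)\le\mu(S_1)+\mu(S_2)+k\le k(|S_1|+|S_2|-1).$$
So equality holds in every coordinate. Hence $S_1$ and $S_2$ are critical, $B\subseteq V(S_1)\cap V(S_2)$, and
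$$\mu_i(S_1\cup S_2)=\mu_i(S_1)+\mu_i(S_2)+\mathbf 1_{i\in I(B)}\quad\text{for all }i. \tag{5}$$
As $B$ is uncovered, we also have $|S_1|,|S_2|\ge2$.

Two sets of words are *isomorphic* if one is obtained from the other by permuting the coordinates and renaming the symbols within each coordinate.

**Proposition 2.5.** *Let $F$ be a $(\mu,t)$-seed and let $\varepsilon>0$. For all large $q$, there is a code $C\subseteq[q]^N$ with $|C|\ge(1-\varepsilon)\pi(F)q^k$ in which every critical set of at most $t$ words is isomorphic to a subset of $F$.*

*Proof.* **Symmetrising.** Take $N!$ point-disjoint copies of $F$, one for each permutation of the coordinates. By (3), a set $S$ of at most $t$ words meeting $j$ of the copies has $\mu(S)\le k(|S|-j)$. So the union satisfies (S1), and its critical sets of at most $t$ words each lie in one copy. By Remark 2.4, in a violation of (S2) both $S_1$ and $S_2$ would come from the one copy containing $B$, which is impossible.

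The union is therefore a seed of the same density, and we replace $F$ by it. Now every $k$-set of coordinates carries exactly $b:=|F|/\pi(F)$ covered patterns.

**Labelling.** Let $m:=|V(F)|$, let $\mathcal B$ be the set of uncovered $k$-patterns in $V(F)$, and let $\delta>0$ be small. Fix a distribution on $\mathcal B\cup\{0\}$ in which every element has positive probability and $0$ has probability at least $1-\delta$. Give the $k$-patterns in $[N]\times[q]$ independent labels from this distribution.

An *embedding* is an injection $\phi:V(F)\to[N]\times[q]$ that preserves coordinates. It is *admissible* if $\phi(T)$ has label $0$ for every $T\in\partial_kF$, and $\phi(B)$ has label $B$ for every $B\in\mathcal B$. Every embedding is admissible with the same probability $\theta>0$, which does not depend on $q$. There are $(1-o(1))q^m$ embeddings, and any $j$ given points lie in the image of $O(q^{m-j})$ of them.

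Define a multi-hypergraph $\mathcal H$ whose vertices are the $k$-patterns and the $(k+1)$-subsets of $[N]\times[q]$. For each admissible $\phi$ it has the edge
$$E_\phi:=\{\phi(T):T\in\partial_kF\}\cup\binom{\phi(V(F))}{k+1}.$$
We claim that, with high probability,
$$|\mathcal H|\ge(1-\delta)\theta q^m\qquad\text{and}\qquad\Delta(\mathcal H)\le D:=\frac{1+\delta}{1-\delta}\,\theta b\,q^{m-k}. \tag{6}$$

We use McDiarmid's inequality. It says that a function of independent variables, where changing the $i$th variable changes the value by at most $c_i$, deviates from its mean by $s$ or more with probability at most $2\exp(-2s^2/\sum c_i^2)$. For $|\mathcal H|$ we have $\sum c_i^2=O(q^{2m-k})$, which gives the first bound.

A $(k+1)$-set has degree $O(q^{m-k-1})$, and a $k$-pattern with a non-zero label has degree $0$. Conditional on a $k$-pattern $T$ having label $0$, its expected degree is at most $D/(1+\delta)$. For each $i\ge1$ there are $O(q^i)$ $k$-patterns $T'$ with $|T'\setminus T|=i$, and the label of each affects this degree by $O(q^{m-k-i})$. The squared effects sum to $O(q^{2(m-k)-1})$, so the degree exceeds $D$ with probability $e^{-\Omega(q)}$. A union bound proves the claim.

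Fix a labelling satisfying (6). Two distinct vertices of $\mathcal H$ together contain at least $k+1$ points, so all codegrees are $O(D/q)$.

**Conflicts.** Identify the edge $E_\phi$ with the copy $\phi(F)$. Two copies in a matching share at most $k$ points, and hence no word. Call a matching of at least two copies *bad* if its union contains a critical set of at most $t$ words that includes a word of every copy. The *conflicts* are the inclusion-minimal bad matchings. They have size at most $t$.

Suppose that $\{\phi(F),\psi(F)\}$ is bad. By (3) and (S1), the two copies share points in $k$ different coordinates, so their common points form a $k$-pattern $T$. If $T$ had label $0$, it would lie in $E_\phi\cap E_\psi$. So $T$ has some label $B\in\mathcal B$, and admissibility gives $\phi(B)=T=\psi(B)$. The two copies therefore form the double of $F$ along $B$, contradicting (S2). Thus every conflict has size at least three.

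We now count the conflicts of size $j$ containing a given set $\Psi$ of $\ell$ copies, where $1\le\ell<j$. Let $S$ be a critical set witnessing such a conflict, and let $S_0$ be its part in the copies of $\Psi$. Then
$$\mu(S_0)\le k(|S_0|-1)-\mathbf 1_{\ell\ge2},$$
by (S1) if $\ell=1$ and by minimality if $\ell\ge2$.

Order the other $j-\ell$ copies. Let $S_h$ be the part of $S$ in the $h$th of them, and let $n_h$ be the number of points of that copy which lie in an earlier copy or in a copy of $\Psi$. By (3) and (S1),
$$k(|S|-1)\le\mu(S)\le k(|S_0|-1)-\mathbf 1_{\ell\ge2}+\sum_{h=1}^{j-\ell}\big(k(|S_h|-1)+n_h\big).$$
Hence $\sum_h n_h\ge k(j-\ell)+\mathbf 1_{\ell\ge2}$. There are $O(1)$ choices for the numbers $n_h$, and then $O(q^{m-n_h})$ choices for the $h$th copy. So the number of conflicts is $O(D^{j-1})$ if $\ell=1$, and $O(D^{j-\ell}/q)$ if $\ell\ge2$.

Theorem 2.1 now applies with $\beta=1/m$. Let $C$ be the union of the copies in the resulting matching. For small $\delta$,
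$$|C|\ge(1-o(1))\frac{|F|\,|\mathcal H|}{D}\ge(1-o(1))\frac{(1-\delta)^2}{1+\delta}\,\pi(F)q^k\ge(1-\varepsilon)\pi(F)q^k.$$
The matching contains no conflict, and hence no bad matching. So every critical set of at most $t$ words lies in a single copy. ∎

### 2.3 Two useful lemmas

The first lemma is our cleaning step. For a word $x$ of a code $C$, put
$$s(x):=\frac12\sum_{y\in C\setminus\{x\}}\binom{|x\cap y|}{k}.$$

**Lemma 2.6.** *Let $C\subseteq[q]^N$ and fix $L$.*

1. *By deleting $O(q^{k-1})$ words, we can ensure that every covered $(k-1)$-pattern has degree at least $L+1$.*
2. $|\partial_kC|\ge\sum_{x\in C}\big(\binom Nk-s(x)\big)$.

*Both statements also hold for multisets of words.*

*Proof.* While some $(k-1)$-pattern has degree between $1$ and $L$, delete the words containing it. Each of the $O(q^{k-1})$ patterns is used at most once, which proves the first part.

For the second, $|\partial_kC|=\sum_x\sum_T1/d(T)$, where $T$ ranges over the $k$-patterns in $x$. Now use $1/d\ge1-(d-1)/2$ for positive integers $d$, together with $\sum_T(d(T)-1)=2s(x)$. ∎

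The second lemma uses the usual way of choosing a centre in proofs of the generalised Singleton bound [13, 18].

**Lemma 2.7.** *Assume (1), and let $C$ be $(\tau,L)$-list-decodable. Then $\sum_{i\in I}\kappa_i(S)<kL$ for every set $S$ of $L+1$ words of $C$ and every set $I$ of at most $k+a$ coordinates.*

*Proof.* Suppose not. For $i\in I$, let $z_i$ be a most frequent $i$th symbol in $S$. If $x\in S$ agrees with $z$ in $g_x$ coordinates of $I$, then $g_x\le k+a$ and $\sum_xg_x\ge|I|+kL$. Therefore
$$\sum_{x\in S}(k+a-g_x)\le(L+1)(k+a)-kL-|I|=N-|I|.$$
So we can give each $x$ its own $k+a-g_x$ coordinates outside $I$, and let $z$ agree with $x$ there. Completing $z$ arbitrarily, all words of $S$ are within distance $N-k-a=\tau$ of $z$, a contradiction. ∎

## 3 Proof of Theorem 1.2 (Problem 1.1 for average radius)

We prove the upper bound in a more general form, which is needed in Section 4. It does not assume (1).

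**Proposition 3.1.** *Let $k\ge1$, $L\ge2$ and $N\ge k+L-1$. Let $C$ be a multiset of words in $[q]^N$ such that $\kappa(S)<kL$ for every collection $S$ of $L+1$ of its members. Then $|C|\le c(N,k,L)q^k+O(q^{k-1})$.*

By Lemma 2.6, we may assume that every covered $(k-1)$-pattern has degree at least $L+1$. We keep this assumption in the next three claims, and take $q$ large. Define the *excess* of two words by
$$\operatorname{ex}(v,z):=\max\{0,\ |v\cap z|-k+1\}.$$

**Claim 3.2.** *Let $x\in C$, and let $z\in[q]^N$ differ from $x$ in $h\le1$ coordinates. If $Y$ consists of at most $L$ members of $C\setminus\{x\}$, then $\sum_{v\in Y}\operatorname{ex}(v,z)\le L-1+h$.*

*Proof.* Discard from $Y$ the words of excess $0$. The set $x\cap z$ contains a $(k-1)$-pattern, which lies in at least $L$ members of $C\setminus\{x\}$. Using these, enlarge $Y$ to exactly $L$ members, each agreeing with $z$ in at least $k-1$ coordinates. Applying (2) to $Y\cup\{x\}$ gives
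$$(N-h)+L(k-1)+\sum_{v\in Y}\operatorname{ex}(v,z)\le N+kL-1,$$
which rearranges to the claim. ∎

Taking $z=x$ shows that fewer than $L$ other members have positive excess with $x$. Hence
$$\sum_{y\in C\setminus\{x\}}\operatorname{ex}(y,x)\le L-1. \tag{7}$$
An inequality of this kind also underlies the bound in [13]. Since $N-k+1\ge L$, it implies that $C$ has no repeated words.

The next claim shows that a large overlap at $x$ forces small degrees around $x$.

**Claim 3.3.** *Let $x,y\in C$ be distinct, with $e:=\operatorname{ex}(y,x)\ge2$, and let $j$ be a coordinate where they differ. Let $\mathcal P$ be the set of $(k-1)$-patterns in $x$ that avoid coordinate $j$. Then*
$$\sum_{P\in\mathcal P}d(P)\le(L-e)q+L|\mathcal P|.$$

*Proof.* By (7), at most $L$ words, including $x$, agree with $x$ in $k$ or more coordinates. They contribute at most $L|\mathcal P|$ to the sum. Any other word $v$ contributes at most $1$. If it does contribute, then $v\cap x\in\mathcal P$, and so $v_j\neq x_j$.

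Fix a symbol $\sigma\ne x_j$, and let $z$ be obtained from $x$ by replacing $x_j$ with $\sigma$. Then $\operatorname{ex}(y,z)\ge e$. Each contributing word $v$ of the second kind with $v_j=\sigma$ has $\operatorname{ex}(v,z)=1$. If there were $L-e+1$ such words, then together with $y$ they would be at most $L$ words of total excess at least $L+1$, contradicting Claim 3.2. So each symbol $\sigma$ contributes at most $L-e$. ∎

We now distribute the uncovered $k$-patterns of $[N]\times[q]$ among the words. Each sends weight $1/k$ to each of its $k$ subpatterns of size $k-1$. Each covered $(k-1)$-pattern then divides its weight equally among the words containing it. Let $w(x)$ be the total weight received by $x$. Then
$$|\partial_kC|+\sum_{x\in C}w(x)\le\binom Nkq^k. \tag{8}$$

**Claim 3.4.** *Every $x\in C$ satisfies $s(x)-w(x)\le(L-1)/2$.*

*Proof.* Let $e:=\max_{y\ne x}\operatorname{ex}(y,x)$, so $e\le L-1$. Since $\binom{k-1+i}{k}=\frac ik\binom{k-1+i}{k-1}$, inequality (7) gives
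$$s(x)\le\frac{L-1}{2k}\binom{k-1+e}{k-1}. \tag{9}$$
If $k=1$ or $e\le1$, this is at most $(L-1)/2$. So assume $k\ge2$ and $e\ge2$. With $p:=\binom{N-1}{k-1}$, we show that $s(x)\le ep/k\le w(x)$.

The ratio
$$\frac{1}{i+1}\binom{k-1+i}{k-1}=\prod_{h=2}^{k-1}\frac{i+h}{h}$$
is at least $1$ and is non-decreasing in $i\ge0$. As $p\ge\binom{k+L-2}{k-1}$, it follows that $p\ge L$ and $\binom{k-1+e}{k-1}\le(e+1)p/L$. By (9), $s(x)\le(e+1)p/(2k)\le ep/k$.

Take $\mathcal P$ as in Claim 3.3, so $|\mathcal P|=p$. By that claim and the Cauchy–Schwarz inequality,
$$\sum_{P\in\mathcal P}\Big(\frac q{d(P)}-1\Big)\ge p\Big(\frac{pq}{(L-e)q+Lp}-1\Big)\ge\frac{ep}{L}.$$
The last step holds for large $q$ because $\frac p{L-e}-1\ge\frac e{L-e}>\frac eL$.

A $(k-1)$-pattern $P$ can be extended in $N-k+1$ coordinates, and in each of them at least $q-d(P)$ extensions are uncovered. Therefore
$$w(x)\ge\frac{N-k+1}{k}\sum_{P\in\mathcal P}\Big(\frac q{d(P)}-1\Big)\ge\frac{ep}{k},$$
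using $N-k+1\ge L$. ∎

*Proof of Proposition 3.1.* Combining (8), Lemma 2.6(2) and Claim 3.4 gives
$$\binom Nkq^k\ge\sum_{x\in C}\Big(\binom Nk-s(x)+w(x)\Big)\ge|C|\Big(\binom Nk-\frac{L-1}2\Big).$$
The cleaning removed only $O(q^{k-1})$ words, so the bound follows. ∎

It remains to find a seed of matching density.

*Proof of Theorem 1.2.* Proposition 3.1 gives the upper bound. For the lower bound, let
$$\mathcal A:=\big\{[k-1]\cup\{j\}:k\le j\le k+L-2\big\},\qquad F:=F(\mathcal A,2).$$
By (P1), $\pi(F)=c(N,k,L)$. By (4), every non-empty $S\subseteq F$ has $\kappa_i(S)=|S|-1$ for $i<k$, $\kappa_i(S)\le1$ for $k\le i\le k+L-2$, and $\kappa_i(S)=0$ otherwise. So if $|S|=L+1$, then
$$\kappa(S)\le(k-1)L+L-1<kL. \tag{10}$$

We check that $F$ is a $(\kappa,L+1)$-seed. Condition (S1) follows from (P2). Suppose that (S2) fails, and take $B,S_1,S_2$ as in Remark 2.4. All words of $F$ agree on $[k-1]$, so any $k$-pattern in $V(F)$ using all these coordinates is covered. Hence some $i<k$ lies outside $I(B)$. In this coordinate, (5) reads
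$$\max\{|S_1|,|S_2|\}-1=|S_1|+|S_2|-2,$$
which is impossible as $|S_1|,|S_2|\ge2$.

Apply Proposition 2.5. In the resulting code, a set of $L+1$ words with $\kappa\ge kL$ would be critical, and so isomorphic to a subset of $F$. This contradicts (10). The code is therefore average-radius $(\tau,L)$-list-decodable, and it has at least $(1-\varepsilon)c(N,k,L)q^k$ words. ∎

## 4 Proof of Theorem 1.3 (Problem 1.1 at low rates)

Both parts follow by looking at no more than $k+a$ coordinates at a time.

*Proof of Theorem 1.3.* The lower bounds follow from Theorem 1.2, since $A_q\ge\bar A_q$. For the upper bounds, let $C$ be $(\tau,L)$-list-decodable.

The condition $N\ge kL^2$ is equivalent to $k+a\ge kL$. If a set $S$ of $L+1$ words had $\kappa(S)\ge kL$, then some set $I$ of at most $kL$ coordinates would satisfy $\sum_{i\in I}\kappa_i(S)\ge kL$, contradicting Lemma 2.7. So Proposition 3.1 applies to $C$, proving the first part.

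For the second part, restrict every word of $C$ to its first $k+a$ coordinates. By Lemma 2.7 and $a\ge L-1$, the resulting multiset satisfies the hypotheses of Proposition 3.1 with length $k+a$. Hence $|C|\le c(k+a,k,L)q^k+O(q^{k-1})$. ∎

## 5 Proof of Theorem 1.4 (Problem 1.1 for $L=2$)

Write $W:=W(N,k,a)$. We begin by describing the overlaps in a cleaned code.

**Claim 5.1.** *Let $C$ be $(2a,2)$-list-decodable, and suppose that every covered $(k-1)$-pattern has degree at least $3$. Then $s(x)\le W/2$ for every $x\in C$.*

*Proof.* Suppose that distinct words $x,y$ agree on a set $I$ of $k+1$ coordinates. Some third word $v$ agrees with them on $k-1$ of these. Then $\sum_{i\in I}\kappa_i(\{x,y,v\})\ge2(k-1)+2=2k$, contradicting Lemma 2.7. So distinct words agree in at most $k$ coordinates.

Now let distinct words $y,v$ agree with $x$ on $k$-sets $I_y,I_v$. Then $\sum_{i\in I_y\cup I_v}\kappa_i(\{x,y,v\})\ge2k$, so $|I_y\cup I_v|>k+a$ by Lemma 2.7. Hence at most $W$ words agree with $x$ in exactly $k$ coordinates, and $s(x)\le W/2$. ∎

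*Proof of Theorem 1.4.* Clean a $(2a,2)$-list-decodable code using Lemma 2.6(1). By Lemma 2.6(2) and Claim 5.1, the remaining code $C$ satisfies $|C|\big(\binom Nk-W/2\big)\le\binom Nkq^k$. This proves the upper bound.

For the lower bound, let $\mathcal A$ consist of $W$ $k$-sets whose pairwise unions have size more than $k+a$, and let $F:=F(\mathcal A,2)$. By (P1), $\pi(F)$ is the claimed limit. The code $F$ is a $(\kappa,3)$-seed: (S1) follows from (P2), and a violation of (S2) needs at least four words by Remark 2.4.

Take the code given by Proposition 2.5, and suppose that three of its words lie in a ball of radius $2a$. By (2) they have $\kappa\ge3(k+a)-N=2k$, so they are isomorphic to three words of $F$. Their pairwise distances are at most $4a$, so any two of them agree in at least $k-a$ coordinates.

However, among any three elements of $[2]^{\mathcal A}$, some two differ on at least two members $A,A'$ of $\mathcal A$. By (4), the corresponding words agree in at most $|A\cap A'|\le k-a-1$ coordinates. This contradiction shows that the code is $(2a,2)$-list-decodable. ∎

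## 6 Proof of Theorem 1.5 (perfect hash families)

In this section $\mu=\rho$. With $\lambda=N-k(t-1)+1$, a code is a $t$-perfect hash family of index $\lambda$ exactly when it has no critical set of $t$ words.

**Claim 6.1.** *If $\mathcal A$ has no $t-1$ pairwise disjoint members, then $F:=F(\mathcal A,K)$ is a $(\rho,t)$-seed with no critical set of $t$ words.*

*Proof.* Condition (S1) follows from (P3). Let $S$ be critical, let $A$ vary on $S$, and take $\mathcal D$ from (P3). Then
$$k(|S|-1)\le|R(S)|\le\Big|\bigcup\mathcal D\Big|\le k(|S|-1).$$
So $\mathcal D$ consists of $|S|-1$ pairwise disjoint sets whose union is $R(S)$. Hence $|S|<t$ and $A\subseteq R(S)$.

Suppose that (S2) fails. Take $B,S_1,S_2$ as in Remark 2.4, and view $S_1$ and $S_2$ as subsets of $F$. Since $\rho_i\le1$, equation (5) gives $R(S_1)\cap R(S_2)=\emptyset$. Both sets are critical, so no member of $\mathcal A$ varies on both.

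Define $u^*\in[K]^{\mathcal A}$ as follows. If $A$ does not vary on $S_1$, let $u^*_A$ be its value on $S_1$. Otherwise, let $u^*_A$ be its value on $S_2$.

Consider a point of $B$, in coordinate $i$ say. It lies in some $x^u\in S_1$ and in some $x^v\in S_2$. So $u_A=v_A$ for every $A$ with $i\notin A$, and this common value equals $u^*_A$. The point therefore lies in $x^{u^*}$. Thus $B\subseteq x^{u^*}$, although $B$ is uncovered. ∎

*Proof of Theorem 1.5.* Write $M:=M(N,k,t-1)$. For the lower bound, apply Claim 6.1 and Proposition 2.5 to a family $\mathcal A$ of size $M$, and let $K\to\infty$ in (P1).

The upper bound is the standard count of private subsets [3, 9]. Let $C$ be a code with $|C|\ge t$ and no critical set of $t$ words. Suppose that a word $x$ contains $t-1$ disjoint $k$-patterns of degree at least $2$. Take $x$ and a second word through each pattern, and add arbitrary words until there are $t$. This gives a critical set, a contradiction. So every word contains at least $\binom Nk-M$ $k$-patterns of degree $1$, and $|C|\big(\binom Nk-M\big)\le\binom Nkq^k$.

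Finally, let $N=k(t-1)$. The $k$-sets avoiding a fixed element show that $M\ge\big(1-\frac1{t-1}\big)\binom Nk$. Averaging over all partitions of $[N]$ into $k$-sets gives the reverse inequality. The limit is therefore $t-1$. ∎

A code is a *separating hash family of type $\{w_1,\dots,w_s\}$*, where $s\ge2$, if any $s$ disjoint sets of words of these sizes use pairwise disjoint sets of symbols in some coordinate. It is *$w$-parent-identifying* if, for every $z\in[q]^N$, the sets $S$ of at most $w$ codewords with $z\subseteq V(S)$ have a common member whenever such sets exist.

**Corollary 6.2.** *Let $k\ge1$ and $t\ge3$. In length $k(t-1)$, each of the following has largest size $(t-1+o(1))q^k$:*

1. *a separating hash family of any given type with $\sum_i w_i=t$;*
2. *a $w$-parent-identifying code, where $t=\lfloor(w/2+1)^2\rfloor$.*

*Proof.* A $t$-perfect hash family is separating of every such type, and it is $w$-parent-identifying [19]. So Theorem 1.5 gives the lower bounds. In length $t-1$, the upper bound $(t-1)q$ was proved by Bazrafshan and van Trung [2] in the first case and by Alon and Stav [1] in the second. Grouping the coordinates into $t-1$ blocks of size $k$ preserves both properties and gives the bound $(t-1)q^k$. ∎

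## 7 Conclusion

Problem 1.1 remains open for ordinary list decoding when $L\ge3$ and $N<kL^2$. In this range we have not shown that the limit exists. Theorem 1.4 suggests that its value should involve families of $k$-subsets of $[N]$ in which no $L$ members span at most $k+a$ points, which is itself a finite Brown–Erdős–Sós condition. The difficulty is that, for $L\ge3$, overlaps can form a path of length three, and a bound on the overlaps at a single word does not take such paths into account.

We have treated only integer exponents. Our arguments do not determine the order of magnitude when $L\nmid\tau$, or for perfect hash families of index one when $(t-1)\nmid N$. For recent work on the latter, see Wei and Ge [20].
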